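\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\bv}{\mathbf v}
\newcommand{\RG}{R\Gamma}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
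\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Div}{div}

\title{Ideals generated by polar parts of minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the prime ideals of the components of Knutson's upper-upper
scheme, which consists of the pairs of $n\times n$ matrices $X,Y$ with $XY$
and $YX$ upper triangular. The generators are linear relations between the
diagonals of $XY$ and $YX$, and polar parts of minors of $X(t-YX)^{-1}$ and
$Y(t-XY)^{-1}$. The smaller system conjectured by Knutson is insufficient
already for $n=4$. As an application we obtain the equations of the local
models of Breuil, Hellmann and Schraen for $\GL_n$ and their tangent spaces
along the zero section. The tools are logarithmic forms on a simultaneous
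blow-up of ideals of minors, the braid group action of Bezrukavnikov and
Riche, and a lifting of relations from two degenerations.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $X$ and $Y$ be $n\times n$ matrices of indeterminates over $\CC$, and
put $S=\CC[X,Y]$. The entries of $XY$ and $YX$ below the diagonal define the
\emph{upper-upper scheme} $E=\Spec R$. Knutson \cite{Kn} introduced it in
order to degenerate the commuting variety. He showed that $E$ is a reduced
complete intersection with one component $E_w$ for every permutation
$w\in S_n$. On a dense subset of $E_w$ the matrix $X$ lies in the Bruhat cell
of $w$. After a reversal of rows these components are also known as
lower-upper varieties.

Our subject is the prime ideal $I_w\subset R$ of $E_w$. Set
$\lambda_a=(YX)_{aa}$ and $\mu_a=(XY)_{aa}$, and form the matrices of Laurent
series
\[
X(t)=X(t-YX)^{-1},\qquad Y(t)=Y(t-XY)^{-1}
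\]
in $t^{-1}$. The \emph{polar coefficients} of such a series are the
coefficients of the negative powers of $t$. For $0\le i,j\le n$ let
\[
L_{ij}(w)=\{a\le j: w(a)>i\},\qquad L'_{ij}(w)=\{b>j: w(b)\le i\}.
\]
We write $Q_{ij}(w)\subset R$ for the ideal generated by the polar
coefficients of all the series
\begin{equation}\label{polar}
\delta\cdot\prod_{a\in L_{ij}(w)}(t-\lambda_a)
\qquad\text{and}\qquad
\delta'\cdot\prod_{b\in L'_{ij}(w)}(t-\lambda_b).
\end{equation}
Here $\delta$ is a minor, of any size, of $X(t)$ in rows $>i$ and columns
$\le j$, and $\delta'$ is a minor of $Y(t)$ in rows $>j$ and columns $\le i$.

The following statement combines Theorem \ref{main} and Example \ref{4231}.

\begin{theorem*}\leavevmode
\begin{enumerate}
\item For every $w\in S_n$ one has
\[
I_w=(\mu_{w(a)}-\lambda_a: 1\le a\le n)+\sum_{i,j}Q_{ij}(w).
\]
\item The elements $\mu_{w(a)}-\lambda_a$ and the Schubert rank conditions on
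$X$ and $Y$ do not define $E_w$ in general, not even as a set.
\end{enumerate}
\end{theorem*}

Equations and tangent spaces for the components of the Grothendieck--Steinberg
variety follow in Corollary \ref{tangent}. Sections \ref{SectE} and
\ref{SectBraid} introduce the scheme and the functors that move its
components. In Section \ref{SectLog} a vanishing theorem reduces (1) to
permutations with at most one ascent on each side. For these, Section
\ref{SectGG} shows that the generators of $I_w$ come from representations of
$\GL_n\times\GL_n$, and Section \ref{SectCov} finds them by classical
invariant theory.

The problem of finding $I_w$ was posed in \cite[\S3]{Kn}. The first
conjecture stated there, checked for $n=3$, begins with the assertion that the
equations in (2) suffice. The rank conditions are the leading coefficients of
\eqref{polar} for the large minors, so (1) says exactly what has to be added.
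The case of the longest permutation implies that the commuting scheme is
reduced. That scheme has recently been shown to be normal and Cohen--Macaulay
by Sempliner and Yang \cite{SY}; see also \cite{SXY}, and \cite{Gi} for its
normalization.

Where $X$ is invertible, $E_w$ is a bundle over a variety $Z_w$ that is
Cohen--Macaulay by Bezrukavnikov and Riche \cite{BR}. Breuil, Hellmann and
Schraen \cite{BHS} use it as a local model for the trianguline variety, and
they conjectured a set-theoretic description analogous to Knutson's. Mowlavi
\cite{Mo} proved their conjecture for so-called good pairs of permutations,
computed the tangent spaces for these, and gave counterexamples among the
other pairs. Part (2) is the matrix form of his phenomenon. To our knowledge
generators of the ideal of $E_w$ or $Z_w$ were not known for general $w$.

Our strategy resembles in places that of Berget, Bruns and Conca \cite{BBC}. They handle
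all ideals of row initial minors together, by means of the multi-Rees algebra,
and they lift relations from a degeneration. The blow-up defined by that
algebra, for the transposed matrix, carries the complexes of Section
\ref{SectLog}. We lift relations twice, from the fiber $\lambda=0$ and from an
associated graded module of covariants. The box that bounds the shapes in
\cite[\S5]{BBC} has its counterpart in Lemma \ref{box}. No theorem of
\cite{BBC} is needed. Three further ideas have precedents. Hodge theory is
combined with the big projective object by Davis and Vilonen \cite{DV}; the
reduction to one ascent on each side parallels \cite{KMM}; and the covariants
of Section \ref{SectCov} resemble the generalized Weyl modules of \cite{FM}.

\section{The upper-upper scheme}\label{SectE}

Let $G=\GL_n(\CC)$, let $B$ be its upper triangular subgroup, and let
$\fb\subset\fg$ be the Lie algebras. We view $X$ as a map $V\to W$ and $Y$ as
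a map $W\to V$, where $V$ and $W$ have bases $e_1,\dots,e_n$ and
$f_1,\dots,f_n$. The matrix of a permutation $w$ sends $e_a$ to $f_{w(a)}$.
The group $G\times G$ acts by
\[
(g_1,g_2)\cdot(X,Y)=(g_1Xg_2^{-1},\,g_2Yg_1^{-1}),
\]
and we call its factors \emph{left} and \emph{right}. The subgroup
$B\times B$ preserves $E$ and fixes the functions $\lambda_a$ and $\mu_a$. The
involution $(X,Y)\mapsto(Y,X)$ exchanges left with right, $\lambda$ with
$\mu$, and $E_w$ with $E_{w^{-1}}$. An appeal to \emph{symmetry} refers to it.

The following facts are proved in \cite[\S2]{Kn}. The dimension of $E$ is
$d=n^2+n$. For a partial permutation matrix $w$ of rank $r$, the stratum
\[
E_w^\circ=\{(X,Y)\in E: X\in BwB\}
\]
is a vector bundle over $BwB$ and has dimension $n^2+r$. The $r$ functions
$\lambda_a$ that belong to the nonzero columns of $w$ are independent linear
forms on its fibers. For $w\in S_n$ the closure of $E_w^\circ$ is $E_w$. The
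$B\times B$-orbits of the \emph{diagonal points} $(wh,h'w^{-1})$, with $h,h'$
diagonal, fill a dense subset of $E_w$, and $\mu_{w(a)}=\lambda_a$ on $E_w$.

In particular all fibers of $\lambda:E\to\CC^n$ have dimension at most $n^2$.
Hence $\lambda_1,\dots,\lambda_n$ is a regular sequence on every graded
maximal Cohen--Macaulay $R$-module, and \emph{such modules are free over}
$\CC[\lambda]$.

Let $V_j$ and $W_i$ be spanned by the first $j$ and the first $i$ basis
vectors. Over $R$ the operator $YX$ restricts to an endomorphism $A$ of $V_j$.
If $C:V_j\to W/W_i$ is induced by $X$, then the corner of $X(t)$ used in
\eqref{polar} is $C(t-A)^{-1}$. Its minors become polynomials after
multiplication by $\det(t-A)$. So the first $n$ polar coefficients of each
series \eqref{polar} already generate $Q_{ij}(w)$.

\begin{lemma}\label{easy}
The ideal $Q_{ij}(w)$ is $B\times B$-stable and contained in $I_w$.
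\end{lemma}

\begin{proof}
Under $B\times B$ the minors of a lower left corner are transformed linearly,
with constant coefficients. This gives stability, and it remains to evaluate
at diagonal points. There $X(t)=wh(t-\diag(\lambda))^{-1}$. Every minor
$\delta$ is therefore a constant multiple of
$\prod_{a\in L}(t-\lambda_a)^{-1}$ for a subset $L$ of $L_{ij}(w)$, and the
first series in \eqref{polar} is a polynomial. The second is treated in the
same way.
\end{proof}

\begin{example}\label{4231}
Let $w=4231$ and $v=1324$. Then $L_{22}(w)=\{1\}$, and the first polar
coefficient of $(t-\lambda_1)X(t)_{32}$ is
\[
(XYX)_{32}-\lambda_1X_{32}\in I_w.
\]
Take $X=v$ and $Y=\diag(1,2,2,1)v^{-1}$. Both products equal $\diag(1,2,2,1)$,
so the point lies on $E$ and satisfies $\mu_{w(a)}=\lambda_a$. Since $v\le w$
in the Bruhat order, $X$ and $Y$ satisfy the rank conditions of $w$ and
$w^{-1}$. But the displayed element has the value $1$, and the point is not on
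$E_w$. The pair $(v,w)$ is suggested by \cite{Mo}.
\end{example}

\section{The braid group action}\label{SectBraid}

Let $\cD$ be the bounded derived category of finitely generated graded
$B\times B$-equivariant $R$-modules. Shifts of the grading are not displayed.
For any complex, the notation $M\le0$ means that $H^q(M)=0$ for $q>0$. We
describe the constructions on the left side; symmetry provides them on the
right.

The $l$-th coordinate function on $W$ has weight $\varepsilon_l$. Thus
$X_{la}$ has left weight $\varepsilon_l$, and $Y_{al}$ has left weight
$-\varepsilon_l$. A weight $\chi$ is dominant if $\chi_1\ge\dots\ge\chi_n$,
that is, if its line bundle on $G/B$ has sections. We set
$\omega_i=\varepsilon_1+\dots+\varepsilon_i$ and $\rho=(n-1,\dots,0)$, and
$M(\chi)$ is the twist of $M$ by $\chi$.

Let $\wt\fg$ be the variety of pairs $(\xi,\cF)$ consisting of a matrix and a
flag preserved by it, and let $Z\subset\wt\fg$ be defined by $\xi\in\fb$. With
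$\cF_0$ the standard flag, the map $(X,Y)\mapsto(XY,X\cF_0)$ makes
$E\cap\{\det X\ne0\}$ a principal $B$-bundle over $Z$. Hence $Z$ is a reduced
complete intersection in $\wt\fg$, its components $Z_w$ correspond to the
$E_w$, and $\lambda,\mu$ descend to $Z$.

An object $M$ of $\cD$ induces a complex $\wt M$ on $G/B$, on which
$\cO_{\wt\fg}$ acts through $\xi=XY$. A $B$-equivariant coherent sheaf
$\mathcal G$ on $Z$ defines the convolution
\[
M\longmapsto\RG\bigl(G/B,\ \mathcal G\otimes^L_{\cO_{\wt\fg}}\wt M\bigr).
\]
The result lies in $\cD$, because the equations $XY\in\fb$ form a regular
sequence modulo the equations $YX\in\fb$. Let $T_w$ be the convolution with
$\cO_{Z_w}$. The convolution with $\cO_Z$ is
\[
\Xi M=\RG(G/B,\wt M)\otimes^L_{\CC[\fg]}\CC[\fb].
\]
We use the following results from \cite[Theorems 1.3.2 and 2.2.1]{BR}. Parts
(b) and (c) are identities between kernels, and they persist under the base
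change along $\xi=XY$.

\begin{theorem}[Bezrukavnikov--Riche]\label{BRthm}\leavevmode
\begin{itemize}
\item[(a)] The varieties $Z_w$ are Cohen--Macaulay.
\item[(b)] The $T_w$ are equivalences, and $T_uT_v\cong T_{uv}$ if
$\ell(uv)=\ell(u)+\ell(v)$.
\item[(c)] Let $s=s_l$ be the transposition $(l,l+1)$. If $\chi_l=\chi_{l+1}$,
then $T_s$ commutes with the twist by $\chi$. If $\chi_l=\chi_{l+1}+1$, then
$T_s^{-1}(M(\chi))\cong(T_sM)(s\chi)$.
\end{itemize}
\end{theorem}

The functor $T_s$ has a concrete description. Let $P_s\supset B$ be the
minimal parabolic subgroup of $s=s_l$. The line $\PP^1=P_s/B$ has the base
point $o$ and the chart $y(c)=1+cE_{l+1,l}$, where $E_{ab}$ denotes a matrix
unit. Put $f=\xi_{l+1,l}$. If $\xi'=y(c)^{-1}\xi y(c)$ is upper triangular,
then
\begin{equation}\label{sigma}
f=-c\sigma,\qquad\sigma=c\,\xi'_{l,l+1}-\xi'_{ll}+\xi'_{l+1,l+1},
\end{equation}
and $\sigma=0$ is the equation of $Z_s$. Therefore
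\begin{equation}\label{Ts}
T_sM=\RG\bigl(\PP^1,[\wt M\otimes\cO(o)\xrightarrow{\,f\,}\wt M]\bigr).
\end{equation}
Let $\Theta_sM$ be the cone of $f$ on $\RG(\PP^1,\wt M)$. Comparison with
\eqref{Ts} yields a triangle
\begin{equation}\label{Theta}
M\to\Theta_sM\to T_sM\to M[1].
\end{equation}
Both projections of $G\times^BZ_s$ to $\wt\fg$ are blow-ups with smooth
center. It follows that $T_sR\cong R$, and that $\RG(\PP^1,\wt M)$ and
$\RG(G/B,\wt M)$ do not change if $M$ is replaced by $T_sM$. In particular
\begin{equation}\label{absorb}
\Theta_sT_s\cong\Theta_s\qquad\text{and}\qquad\Xi T_s\cong\Xi.
\end{equation}

\begin{lemma}\label{filt}
Let $w_0$ be the longest permutation. For $M\in\cD$ there is a triangle
$M'\to\Xi M\to T_{w_0}M\to M'[1]$ in which $M'$ is an iterated extension of
the $T_uM$, $u\ne w_0$.
\end{lemma}

\begin{proof}
List the permutations by decreasing length. Fix $w$, and let $\fa$ be the
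ideal sheaf in $\cO_Z$ of the union of the components that precede $Z_w$. It
suffices to show that the image of $\fa$ in $\cO_{Z_w}$ is generated by
\[
\eta=\prod_{a<b,\ w(a)<w(b)}(\lambda_a-\lambda_b),
\]
for then $\cO_Z$ has a filtration with the quotients $\cO_{Z_w}$, and
$\cO_{Z_{w_0}}$ is on top.

The double Schubert polynomial
$\mathfrak S_{w_0w}(\lambda_1,\dots,\lambda_n;\mu_n,\dots,\mu_1)$ vanishes on
$Z_v$ unless $v\le w$, and it restricts to $\pm\eta$ on $Z_w$; see \cite{Bi}.
So the image contains $\eta$.

For the converse take a factor $\beta=\lambda_a-\lambda_b$ of $\eta$ and put
$v=w\cdot(a\,b)$, so that $v>w$. Every component of $Z_w\cap\{\beta=0\}$
dominates the hyperplane $\beta=0$. If its general point were in the stratum
of some $u<w$, the equations $\mu_{u(e)}=\lambda_e=\mu_{w(e)}$ would hold on
that hyperplane and force $u=v$. Hence the general point is in the stratum of
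$w$, where $\beta=0$ is a smooth irreducible divisor. As $Z_w$ is
Cohen--Macaulay and different factors of $\eta$ have no common component, it
remains to see that this divisor lies on $Z_v$.

We argue on $E$. Up to $B\times B$, a point of $E_w^\circ$ is
$(w,\zeta w^{-1})$ with $\zeta\in\fb\cap w^{-1}\fb w$. At a general point of
the divisor, the Jordan decomposition in $B\cap w^{-1}Bw$ allows us to assume
$\zeta=\diag(\lambda)+cE_{ab}$. Put $g=1+\epsilon E_{ba}$ and
$\zeta_\epsilon=\zeta-\epsilon cE_{bb}$. Then
$g\zeta_\epsilon g^{-1}=\zeta-\epsilon cE_{aa}$, so
$(wg,\zeta_\epsilon g^{-1}w^{-1})$ lies on $E$. For $\epsilon\ne0$ we have
$wg\in BvB$. Now let $\epsilon$ tend to $0$.
\end{proof}

\section{Logarithmic forms}\label{SectLog}

The component $E_1=\fb\times\fb$ is a linear space. Let $A_1$ be its
coordinate ring, and put $A_w=T_wA_1$. We will prove that this complex is the
ring $R/I_w$.

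The variety $\{(X,\cF):X\cF_0\subset\cF\}$ is a vector bundle over $G/B$. It
is the simultaneous blow-up of the ideals of maximal minors of the first $j$
columns of $X$, for all $j$. We fix a reduced word $w=t_r\cdots t_1$ in simple
transpositions and pull this bundle back to the Bott--Samelson variety:
\[
\wt X=P_{t_r}\times^B\cdots\times^BP_{t_1}\times^B\fb,\qquad
X=p_r\cdots p_1x\ \text{ at the point }[p_r,\dots,p_1,x].
\]
The divisors $D_k=\{p_k\in B\}$ and $H_a=\{x_{aa}=0\}$ have simple normal
crossings. Let $D$ be their sum. Its complement is identified with $BwB$.
There we can write $X=n_1w\diag(\tau)n_2$ with $n_1,n_2\in B$ unipotent, and
the $\tau_a$ are well defined units.

Suppose that $r>0$, and write $w=s_lv$ with $s_l=t_r$. Let $v(a)=l$ and
$v(b)=l+1$, so that $a<b$. Then $\wt X$ is a bundle over $\PP^1$ whose fiber
$\wt X'$ belongs to $v$. In the chart $X=y(c)X'$ the divisor $D_r$ is $c=0$.
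The identity
\begin{equation}\label{sl2}
\begin{pmatrix}1&0\\c&1\end{pmatrix}=
\begin{pmatrix}1&c^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\begin{pmatrix}c&1\\0&c^{-1}\end{pmatrix}
\end{equation}
shows that $\tau_a=c\tau'_a$ and $\tau_b=-\tau'_b/c$, while the other units
are unchanged. Let $a_k<b_k$ be the inversion created by the letter $t_k$. By
induction we get, for $\gamma\in\ZZ^n$,
\begin{equation}\label{div}
\Div(\tau^\gamma)=\sum_a\gamma_aH_a+\sum_k(\gamma_{a_k}-\gamma_{b_k})D_k.
\end{equation}
Let $\cT$ be the bundle of vector fields on $\wt X$ that are logarithmic along
$D$, and put $N=\dim\wt X$.

\begin{lemma}\label{vanish}
The line bundle $\Omega^N(\log D)$ is trivial. Moreover, let $D'=D$, or let
$D'=D_{h+1}+\dots+D_r$ with $0\le h\le r$. Then
\[
H^q\bigl(\wt X,\textstyle\bigwedge^p\cT(-D')\bigr)=0\qquad\text{for }q>p.
\]
\end{lemma}

\begin{proof}
We show by induction that $\Omega^N(\log D)$ has a generator of left weight
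$\rho$. For $r=0$ take $\bigwedge dx_{la}/\prod x_{aa}$. Let $\Omega'$ be such
a generator on $\wt X'$. In the passage to the chart at infinity, with
coordinate $1/c$, the last matrix in \eqref{sl2} multiplies $\Omega'$ by
$c^{\rho_l-\rho_{l+1}}=c$. Hence $\dlog c\wedge\Omega'$ extends to a generator
on $\wt X$. It is $B$-semi-invariant since $\wt X$ has only constant units,
and its weight is again $\rho$.

Thus $\bigwedge^p\cT\cong\Omega^{N-p}(\log D)$. We apply the relative
logarithmic Akizuki--Nakano theorem \cite[\S2.1]{AMPW}: if $\wt X$ is
projective over an affine variety and $\Gamma$ is a relatively ample
$\mathbb Q$-divisor supported on $D$, then
\[
H^q\bigl(\wt X,\Omega^{p'}(\log D)(\lceil\Gamma\rceil-D)\bigr)=0
\qquad\text{for }p'+q>N.
\]
Our $\wt X$ is projective over the space of matrices. The $D_k$ generate the
Picard group of the Bott--Samelson variety, so some combination $\Gamma_0$ of
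them is relatively ample.

Put $\gamma_a=-w(a)$ if $D'=D$, and $\gamma_a=(t_h\cdots t_1)(a)$ otherwise.
By \eqref{div} the coefficients of $\Div(\tau^\gamma)$ are negative on $D'$
and positive on $D-D'$. For $m\gg0$ the relatively ample divisor
$\Gamma_0+m\Div(\tau^\gamma)$ has the same signs. A small positive multiple
$\Gamma$ of it satisfies $\lceil\Gamma\rceil-D=-D'$.
\end{proof}

For the moment let $\lambda_1,\dots,\lambda_n$ be new variables. On
$\wt X\times\Spec\CC[Y,\lambda]$ we consider the $B\times B$-invariant
logarithmic form
\[
\theta=\tr(Y\,dX)-\sum_a\lambda_a\dlog\tau_a.
\]
Let $\cK$ be its Koszul complex, with $\bigwedge^p\cT$ in degree $-p$.

\begin{proposition}\label{CM}
One has $\RG(\cK)\cong A_w$. This is a maximal Cohen--Macaulay $R$-module, and
it agrees with $R/I_w$ after inversion of all $\lambda_a$ and
$\lambda_a-\lambda_b$, $a\ne b$.
\end{proposition}

\begin{proof}
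The vector fields of $B\times B$ are logarithmic, and their pairings with
$\theta$ annihilate the cohomology of $\RG(\cK)$. The pairings are the
equations of $E$ and the differences $\lambda_a-(YX)_{aa}$ and
$\lambda_a-(XY)_{w(a)w(a)}$. So the cohomology consists of finitely generated
$R$-modules, of dimension at most $d$, and $\lambda_a$ has its old meaning.

By Lemma \ref{vanish} we have $\RG(\cK)\le0$. The complex $\cK$ is self-dual
up to the shift by $N$, and the canonical sheaf of $\wt X$ is $\cO(-D)$. Hence
the Grothendieck dual of $\RG(\cK)$ is $\RG(\cK(-D))[d]$, and by the lemma it
lives in degrees $\le-d$. Dualizing back and using the bound on the dimension,
we see that $\RG(\cK)$ lives in degrees $\ge0$. Therefore it is a module. The
dual of this module lives in degrees $\ge-d$, hence only in degree $-d$. This
is the Cohen--Macaulay property.

By \eqref{div} the residues of $\theta$ are $-\lambda_a$ and
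$\lambda_{b_k}-\lambda_{a_k}$. Where they are invertible, $\theta$ has no
zeros on $D$. Off $D$ its zero scheme is the smooth variety $E_w^\circ$, of
the expected codimension $N$. This proves the last assertion.

The isomorphism with $A_w$ is clear for $r=0$. For $w=s_lv$ we push forward to
$\PP^1$. The bundle $\cT$ is an extension of $T_{\PP^1}(-o)\cong\cO(o)$ by the
bundle induced from $\wt X'$. On the chart put $Y'=Yy(c)$ and $\xi'=X'Y'$.
Then
\[
\theta=\theta'+(c\,\xi'_{l,l+1}-\lambda_a+\lambda_b)\dlog c.
\]
By induction, and since $A_v$ is a module, the direct image of $\cK$ is the
cone of a map $\wt A_v\otimes\cO(o)\to\wt A_v$. On the chart this map is
multiplication by the coefficient of $\dlog c$, which acts on $A_v$ as the
function $\sigma$ of \eqref{sigma}. So up to sign it is the map in \eqref{Ts},
and $\RG(\cK)\cong T_{s_l}A_v$.
\end{proof}

\begin{lemma}\label{box}
Every left weight $\chi$ of $\Tor^S(A_w,\CC)$ satisfies
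$\chi+\rho\in[0,n-1]^n$.
\end{lemma}

\begin{proof}
For $w=1$ we have the exterior algebra on the entries of $X$ and $Y$ below the
diagonal. Among these, $l-1$ have weight $\varepsilon_l$ and $n-l$ have weight
$-\varepsilon_l$. This gives the claim for $w=1$.

Now let $s=s_l$ and $\alpha=\varepsilon_l-\varepsilon_{l+1}$. The Koszul
complex of the variables is $G$-equivariant and commutes with
$\RG(\PP^1,-)$. By \eqref{Theta}, a weight of $\Tor^S(T_sM,\CC)$ is therefore
of the form $\chi$, $\chi'$ or $\chi'-\alpha$. Here $\chi$ is a weight of
$\Tor^S(M,\CC)$, and $\chi'$ is a weight of the cohomology of its line bundle
on $\PP^1$. After addition of $\rho$ all three lie on the segment from
$\chi+\rho$ to $s(\chi+\rho)$. So they stay in the box.
\end{proof}

We next specialize to $\lambda=0$. Let $\ol\cK$ be the Koszul complex of
$\tr(Y\,dX)$. Since $A_w$ is free over $\CC[\lambda]$, we have
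$\RG(\ol\cK)=\ol A_w:=A_w/(\lambda)A_w$.

Let $\wt X'$ be an intersection of some of the $D_k$, and suppose that the
remaining letters form a reduced word for $v$. Then $\wt X'$ is the variety of
that word. The map $\cT|_{\wt X'}\to\cT'$ is surjective, and its kernel is a
trivial bundle on which $\tr(Y\,dX)$ vanishes. So the kernel of
$\ol\cK|_{\wt X'}\to\ol\cK{}'$ is filtered by complexes $\ol\cK{}'[h]$ with
$h>0$, and we obtain
\begin{equation}\label{restrict}
H^0\bigl(\RG(\ol\cK|_{\wt X'})\bigr)=\ol A_v.
\end{equation}
The resulting map $\ol A_w\to\ol A_v$ is $S$-linear and sends $1$ to $1$.

\begin{theorem}\label{cyclic}
One has $A_w\cong R/I_w$. If $s$ is simple and $sw>w$, then
$T_sI_w\cong I_{sw}$.
\end{theorem}

\begin{proof}
By Proposition \ref{CM} the module $A_w$ has no $\CC[\lambda]$-torsion and is
generically $R/I_w$. So it is enough to show that $A_w$ is generated by $1$.

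We start with $w_0$. The complex $\RG(G/B,\wt A_1)\otimes^L_S\CC$ is built from
the spaces $H^q(G/B,\Tor_p^S(A_1,\CC))$, placed in degree $q-p$. By Bott's
theorem and Lemma \ref{box}, a weight $\chi$ contributes only if $\chi+\rho$
is a permutation of $\rho$, and then $q$ is the number of its inversions.
Clearly $p\ge\sum|\chi_l|$. For $\chi\ne0$ the inequality of Diaconis and
Graham \cite{DG} gives $q<\sum|\chi_l|$. Hence $q\ge p$ happens only for
$p=q=0$.

It follows that $\RG(G/B,\wt A_1)\le0$, and that its $H^0$ is cyclic with a
generator of degree $0$. The same holds for $\Xi A_1$. In Lemma \ref{filt},
applied to $A_1$, all the $T_uA_1$ are modules. So $H^0(\Xi A_1)$ surjects
onto $A_{w_0}$.

For $v\ne w_0$ choose $s$ with $sv>v$, and a reduced word for $sv$ with
$t_r=s$. Lemma \ref{vanish} gives $\RG(\ol\cK(-D_r))\le0$. By \eqref{restrict}
the map $\ol A_{sv}\to\ol A_v$ is surjective. Descending induction and
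Nakayama's lemma finish the proof of the first assertion.

The equivalence $T_s$ takes $R\to A_w$ to a nonzero map $R\to A_{sw}$ of degree
$0$. This map is surjective with kernel $I_{sw}$, whence the second assertion.
\end{proof}

By symmetry, Lemma \ref{box} and Theorem \ref{cyclic} now hold on the right
side as well. We put $\ol I_w=I_w+(\lambda)$. This ideal contains all $\mu_a$,
so its definition is symmetric too.

\begin{lemma}\label{glue}
Let $s\ne s'$ be simple transpositions with $sw>w$ and $s'w>w$. Then
$\ol I_w\subset\ol I_{sw}+\ol I_{s'w}$. The analogous statement holds on the
right.
\end{lemma}

\begin{proof}
Extend a reduced word for $w$ to one for $u=ss'w$. The subvarieties $D_r$,
$D_{r-1}$ and $D_r\cap D_{r-1}$ belong to $s'w$, $sw$ and $w$. The ideal sheaf
$\mathcal J$ of the intersection has the resolution
\[
0\to\cO(-D_r-D_{r-1})\to\cO(-D_r)\oplus\cO(-D_{r-1})\to\mathcal J\to0.
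\]
By \eqref{restrict} the kernel of $\ol A_u\to\ol A_w$ is the image of
$H^0(\RG(\mathcal J\otimes\ol\cK))$. Lemma \ref{vanish} gives
$\RG(\ol\cK(-D_r-D_{r-1}))\le0$. So the kernel is the sum of the images of
$H^0(\RG(\ol\cK(-D_r)))$ and $H^0(\RG(\ol\cK(-D_{r-1})))$. These images vanish
in $\ol A_{s'w}$ and $\ol A_{sw}$, respectively. Since all the modules
$\ol A$ are generated by $1$, the claim follows.
\end{proof}

\section{Global generation}\label{SectGG}

Let $0\le i,j<n$. We say that $w$ is \emph{of type} $(i,j)$ if $s_lw<w$ for
all $l\ne i$ and $ws_l<w$ for all $l\ne j$. Lemma \ref{glue} applies to every
permutation that has no type. For $w$ of type $(i,j)$ we show that a suitable
twist of $I_w$ is generated by representations of $G\times G$.

Let $\cC$ be the smallest class of objects of $\cD$ that contains $R$ and all
$I_v$ and is closed under extensions, shifts of the grading, and
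$M\mapsto M[1]$. All its members satisfy $M\le0$.

\begin{lemma}\label{class}
The class $\cC$ is stable under all $T_u$, left and right.
\end{lemma}

\begin{proof}
It is enough to consider $T_sI_v$. For $sv>v$ it is $I_{sv}$. For $sv<v$ we
have $\Theta_sI_v\cong\Theta_sI_{sv}$ by \eqref{absorb}, and by \eqref{Theta}
this is an extension of $I_v$ by $I_{sv}$. Using \eqref{Theta} once more, we
see that $T_sI_v$ is an extension of $I_v[1]$ by $\Theta_sI_v$.
\end{proof}

\begin{lemma}\label{oneside}\leavevmode
\begin{itemize}
\item[(a)] Let $M=R$, or let $M=I_v$ with $s_lv<v$ for all $l\ne i$. Then there
is a triangle $M'\to\Xi(M(\omega_i))\to M(\omega_i)\to M'[1]$ in which $M'$ is
an iterated extension of left twists of members of $\cC$.
\item[(b)] For all $M\in\cC$ one has $\RG(G/B,\wt{M(\omega_i)})\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We apply Lemma \ref{filt} to $T_{w_0}^{-1}(M(\omega_i))$. By
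\eqref{absorb} the middle term is $\Xi(M(\omega_i))$. The pieces of $M'$ have
the form $(T_{u^{-1}})^{-1}(M(\omega_i))$ with $u\in S_n$. Write $u=u'u''$,
where $u''$ fixes $\omega_i$ and $u'$ is shortest in its coset modulo the
stabilizer of $\omega_i$. Along a reduced word for $u'$, each letter meets the
current weight in the second case of Theorem \ref{BRthm}(c). Hence
\[
(T_{u^{-1}})^{-1}(M(\omega_i))\cong
\bigl(T_{u'}(T_{u''^{-1}})^{-1}M\bigr)(u\omega_i).
\]
Now $(T_{u''^{-1}})^{-1}M$ is $R$ or $I_{u''v}$, by Theorem \ref{cyclic} and
the hypothesis on $v$. Lemma \ref{class} completes the argument.

(b) For the modules in (a) we have $\Xi(M(\omega_i))\le0$, and the graded
Nakayama lemma gives the claim. For $l\ne i$ the functor $T_{s_l}$ commutes
with the twist and does not change $\RG(G/B,-)$. So an arbitrary $I_v$ can be
replaced by one of the modules in (a). The general case follows by taking
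extensions and shifts.
\end{proof}

We write $M(\chi,\chi')$ for the twist by $\chi$ on the left and $\chi'$ on the
right.

\begin{proposition}\label{GG}
Let $w$ be of type $(i,j)$. Then the $B\times B$-module
$I_w(\omega_i,\omega_j)$ is a quotient of a rational $G\times G$-module.
\end{proposition}

\begin{proof}
Put $M=I_w(\omega_i,\omega_j)$. Let $\RG_1$ and $\RG_2$ denote cohomology on
the left and on the right flag variety. By the right-hand version of Lemma
\ref{oneside}, $M$ is a quotient of $H^0(\RG_2M)$.

Twist the triangle of Lemma \ref{oneside}(a) by $\omega_j$ on the right, and
apply $\RG_2$. By the right-hand version of (b), all three terms become
$\le0$. So $H^0(\RG_2M)$ is a quotient of $H^0$ of
\[
\RG_2\,\Xi M=(\RG_2\RG_1M)\otimes^L_{\CC[\fg]}\CC[\fb],
\]
and this complex is $\le0$. By Nakayama's lemma $\RG_2\RG_1M\le0$ as well.
Therefore $M$ is a quotient of the $G\times G$-module $H^0(\RG_2\RG_1M)$.
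\end{proof}

\section{Covariants}\label{SectCov}

We keep $i,j$ fixed and work in $R\otimes\bigwedge(V\oplus W)$. For $e\ge0$ the
operators
\[
X(YX)^e,\qquad Y(XY)^e,\qquad(YX)^e,\qquad(XY)^e
\]
on $V\oplus W$, each extended by zero on one summand, induce $R$-linear
derivations $x_e,y_e,h_e,h'_e$. The $x_e$ commute with each other, and so do
the $y_e$. A commutator $[x_e,y_{e'}]$ is a difference of an $h'$ and an $h$.
The commutators with $h_e$ and $h'_e$ preserve the span of the $x$'s and the
span of the $y$'s. Put
\[
\bv=e_1\wedge\dots\wedge e_j\wedge f_1\wedge\dots\wedge f_i.
\]
Since $XY$ and $YX$ are triangular over $R$, the $h_e$ and $h'_e$ multiply
$\bv$ by elements of $\CC[\lambda,\mu]$. Let $U$ be the
$\CC[\lambda,\mu]$-module spanned by all words in these derivations, applied
to $\bv$.

\begin{lemma}\label{FFT}
Every $B\times B$-equivariant map
$(\bigwedge^{j'}V\otimes\bigwedge^{i'}W)^*\to R(\omega_i,\omega_j)$, regarded
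as an element of $R\otimes\bigwedge(V\oplus W)$, belongs to $U$.
\end{lemma}

\begin{proof}
By Frobenius reciprocity the map comes from a $G\times G$-equivariant map to
the module of sections of $R(\omega_i,\omega_j)$ on $G/B\times G/B$.

For dominant $\chi$, the line bundle of $\chi$ on $T^*(G/B)$ has no higher
cohomology, and its sections are generated over $\CC[\fg]$ by those on $G/B$;
see Broer \cite{Br}. By Nakayama's lemma the same is true on $\wt\fg$, over
$\CC[\fg]$ with the $n$ ordered eigenvalues adjoined. Since
$R=S\otimes^L_{\CC[\fg\times\fg]}\CC[\fb\times\fb]$, our module of sections is
a quotient of
\[
\textstyle S[\lambda,\mu]\otimes(\bigwedge^jV\otimes\bigwedge^iW)^*,
\]
where $\lambda,\mu$ are invariant variables. The group is reductive, so the
map lifts. Hence our element is a $\CC[\lambda,\mu]$-linear combination of
elements $\Psi(X,Y)\bv$, where $\Psi$ is an equivariant polynomial map with
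values in
\[
\textstyle\operatorname{Hom}(\bigwedge^jV\otimes\bigwedge^iW,\
\bigwedge^{j'}V\otimes\bigwedge^{i'}W).
\]
The action of scalar matrices shows that $\Psi=0$ unless $i'+j'=i+j$.

Let $\mathcal A$ be the algebra spanned by the four series of operators above.
By the first fundamental theorem for $\GL(V)\times\GL(W)$, the map $\Psi$ is a
combination of products of traces with operators from
$\mathcal A^{\otimes(i+j)}$ and permutations of the factors. On an exterior
power only the symmetric tensors matter. The algebra of symmetric tensors is
generated by the elements $\sum1\otimes\dots\otimes\alpha\otimes\dots\otimes1$,
$\alpha\in\mathcal A$, and these act as our derivations. Finally, in $R$ the
traces are polynomials in $\lambda$.
\end{proof}

\begin{lemma}\label{PBW}
Let $w\in S_n$ and $J=(\mu_{w(a)}-\lambda_a:1\le a\le n)+Q_{ij}(w)$. If the
coordinates of an element of $U$ lie in $I_w$, then they lie in $J$.
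\end{lemma}

\begin{proof}
Let $k=|L_{ij}(w)|$ and $k'=|L'_{ij}(w)|$, and let $\ol U$ be the image of $U$
modulo $J$. We first show that $\ol U$ is generated over $\CC[\lambda]$ by
$2^{k+k'}$ elements.

Identify $x_{e_1}\cdots x_{e_m}$ with the symmetric polynomial
$\sum_{\pi\in S_m}z_{\pi(1)}^{e_1}\cdots z_{\pi(m)}^{e_m}$. This identifies the
forms of degree $m$ in the $x_e$, over $\CC[\lambda]$, with
$\CC[\lambda][z_1,\dots,z_m]^{S_m}$. A symmetric polynomial $g$ also defines an
endomorphism $g(A)$ of $\bigwedge^mV_j$, where $z_l$ acts by $A$ on the $l$-th
factor. Here $A$ and $C$ are as in Section \ref{SectE}. Up to sign, the
coordinates of $g\cdot\bv$ are the entries of $(\bigwedge^mC)\circ g(A)$. For
the series $g=\prod_l(t-z_l)^{-1}$ these entries are the $m$-minors of
$C(t-A)^{-1}$.

Put $p(t)=\prod_{a\in L_{ij}(w)}(t-\lambda_a)$. We conclude that $g\cdot\bv=0$
in $\ol U$ for every $g$ in the ideal generated by the polar coefficients of
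$p(t)/\prod_l(t-z_l)$. The quotient by this ideal is the universal ring over
which $p$ has a monic factor of degree $m$. It is free of rank $\binom km$
over $\CC[\lambda]$. So, modulo relations that kill $\bv$, the polynomial ring
in the $x_e$ is spanned by $2^k$ elements. The same holds for the $y_e$, with
$2^{k'}$ elements.

Filter $\ol U$ by the number of letters $x_e,y_e$ in a word. The $h_e$ and
$h'_e$ preserve the filtration. Therefore the $x_e$ and $y_{e'}$ commute on
the associated graded module, which is thus a cyclic module over the
polynomial ring in both families. The two sets of relations hold there, and we
get $2^{k+k'}$ generators. They lift to generators of $\ol U$.

Now evaluate at a diagonal point of $E_w$ with distinct nonzero $\lambda_a$.
The space $V\oplus W$ is the sum of the planes $\langle e_a,f_{w(a)}\rangle$,
and all our operators preserve these. By the Vandermonde determinant, the span
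of the $x_e$ contains each single operator $e_a\mapsto f_{w(a)}$, and the span
of the $y_e$ contains each $f_{w(a)}\mapsto e_a$. The vector $\bv$ has exactly
one factor from the planes with $a\in L_{ij}(w)\cup L'_{ij}(w)$. So the values
of $U$ span a space of dimension at least $2^{k+k'}$, and the values of our
generators are linearly independent. Hence a $\CC[\lambda]$-linear combination
of them that vanishes on $E_w$ has all its coefficients equal to zero.
\end{proof}

\begin{proposition}\label{base}
If $w$ is of type $(i,j)$, then $I_w$ is the ideal $J$ of Lemma \ref{PBW}.
\end{proposition}

\begin{proof}
By Lemma \ref{easy}, $J$ is a graded $B\times B$-stable subideal of $I_w$.
Suppose that $J\ne I_w$. Then $(I_w/J)\otimes_S\CC$ has a one-dimensional
quotient. Let $(\chi,\chi')$ be its weight and $\psi$ the quotient map, defined
on $I_w$. The weight occurs in $I_w\otimes_S\CC$, which is a quotient of
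$\Tor_1^S(A_w,\CC)$. So Lemma \ref{box} gives $\chi_1\le0\le\chi_n$, and the
same inequalities for $\chi'$.

By Proposition \ref{GG} there are an irreducible $G\times G$-module
$\mathcal V$ and a $B\times B$-equivariant map
$\Phi:\mathcal V\to I_w(\omega_i,\omega_j)$ with $\psi\Phi\ne0$. An irreducible
module has only one quotient of dimension $1$ over $B\times B$. Its weight is
dominant and determines the module. Hence $\chi+\omega_i$ is dominant, with
first entry at most $1$ and last entry at least $0$. In other words,
$\chi+\omega_i=\omega_{i'}$ for some $i'$. Likewise
$\chi'+\omega_j=\omega_{j'}$, and
$\mathcal V=(\bigwedge^{j'}V\otimes\bigwedge^{i'}W)^*$.

By Lemmas \ref{FFT} and \ref{PBW} the image of $\Phi$ lies in $J$. Then
$\psi\Phi=0$, a contradiction.
\end{proof}

It remains to lift the relations from the fiber $\lambda=0$.

\begin{theorem}\label{main}
For every $w\in S_n$ the prime ideal $I_w$ equals
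\[
Q(w)=(\mu_{w(a)}-\lambda_a:1\le a\le n)+\sum_{i,j}Q_{ij}(w).
\]
\end{theorem}

\begin{proof}
Lemma \ref{easy} gives $Q(w)\subset I_w$. Put $\ol Q(w)=Q(w)+(\lambda)$. This
ideal is generated by all $\lambda_a$ and $\mu_a$ and by the polar coefficients
of $t^{|L_{ij}(w)|}\delta$ and $t^{|L'_{ij}(w)|}\delta'$. The exponents
increase weakly with $w$ in the Bruhat order, and a larger exponent leaves
fewer polar coefficients. Hence $\ol Q(u)\subset\ol Q(w)$ for $u\ge w$.

We show $\ol I_w\subset\ol Q(w)$ by descending induction on the length. If $w$
has a type, Proposition \ref{base} applies. Otherwise Lemma \ref{glue}
provides $u,u'>w$ with
\[
\ol I_w\subset\ol I_u+\ol I_{u'}\subset\ol Q(u)+\ol Q(u')\subset\ol Q(w).
\]

Since $R/I_w$ is free over $\CC[\lambda]$, we have
$I_w\cap(\lambda)=(\lambda)I_w$. So $I_w=Q(w)+(\lambda)I_w$, and Nakayama's
lemma yields $I_w=Q(w)$.
\end{proof}

For $v\le w$ let $\ft_{v,w}\subset\CC^n$ be the linear space defined by the
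equations
\[
\sum_{a\in L_{ij}(v)}\lambda_a=\sum_{a\in L_{ij}(w)}\lambda_a
\qquad\text{for all $i,j$ with }|L_{ij}(v)|=|L_{ij}(w)|.
\]
Let $\tau_{v,w}$ be the dimension of the tangent space of the Schubert variety
$\ol{BwB/B}$ at $v\cF_0$.

\begin{corollary}\label{tangent}
The ideal of $Z_w$ in $Z$ is generated by the elements of Theorem \ref{main},
where $X$ is a local frame of the flag and $Y=X^{-1}\xi$. For $v\le w$ the
tangent space of $Z_w$ at $(0,v\cF_0)$ has dimension
\[
\tau_{v,w}+\binom n2-\ell(v)+\dim\ft_{v,w}.
\]
\end{corollary}

\begin{proof}
The first statement is the restriction of the theorem to $\det X\ne0$. For the
second we linearize at $(X,Y)=(v,0)$. Only generators of degree at most $1$ in
$Y$ matter. Those of degree $0$ are the rank conditions on $X$. They generate
the ideal of $\ol{BwB}$ by \cite{Fu}, and account for $\tau_{v,w}$.

The equations of $E$ say that $Yv\in\fb\cap v^{-1}\fb v$. This space has
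$\binom n2-\ell(v)$ coordinates besides the diagonal $\lambda$. The equations
$\mu_{w(a)}=\lambda_a$ become the equations of $\ft_{v,w}$ with $j=n$.

Let $k=|L_{ij}(w)|$. An $m$-minor $\delta$ has a polar coefficient of degree
$1$ only if $m\ge k$. At $X=v$ it vanishes unless $m=k=|L_{ij}(v)|$. In that
case we obtain $\bigwedge^kC\ne0$ multiplied by the difference of the two sums
in the definition of $\ft_{v,w}$. Indeed, $A$ acts on $V_j/\ker C$ with the
eigenvalues $\lambda_a$, $a\in L_{ij}(v)$.

The minors $\delta'$ contribute only if $L'_{ij}(w)$ is empty, and then they
give the entries of a corner of $Y$. As $L'_{ij}(v)$ is empty too, these
vanish for $Yv\in\fb\cap v^{-1}\fb v$.
\end{proof}

\begin{example}
Take $v=1324$ and $w=4231$. The equations with $j=4$ are $\lambda_1=\lambda_4$
and $\lambda_2=\lambda_3$. Since $L_{22}(v)=\{2\}$ and $L_{22}(w)=\{1\}$, we
also have $\lambda_1=\lambda_2$. Thus $\ft_{v,w}$ is a line, whereas the
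Schubert conditions and the eigenvalue equations alone would leave a plane.
\end{example}

\begin{remark}
The permutation $w_0$ is of type $(0,0)$, so $I_{w_0}$ is generated by the
$\mu_{n+1-a}-\lambda_a$. Through Knutson's degeneration this recovers, over
$\CC$, the fact that the commuting scheme is reduced.

Two questions are not settled here. Knutson's first conjecture has a second
assertion, namely that the rank conditions define the reduced union
$\bigcup_{v\le w}E_v$; we neither prove nor disprove it. Moreover, our
arguments use characteristic $0$, notably in Lemma \ref{vanish}, Lemma
\ref{FFT} and Proposition \ref{base}.
\end{remark}

\end{document}
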